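\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\wt}{wt}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\Ht}{\tilde{H}}
\newcommand{\an}{\mathbf{a}}
\newcommand{\bn}{\mathbf{b}}
\newcommand{\mn}{\mathbf{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bW}{\overline{W}}

\title{A short proof of the combinatorial formula\\ for the nabla operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
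\maketitle

\begin{abstract}
We give a short proof of the formula of Carlsson and Mellit \cite{CM20}
for any positive power of the nabla operator applied to the Cauchy
product of the modified Macdonald polynomials. The main step is a
recursion in a single variable, obtained by rotating the alphabet once.
It yields triangularity and the eigenvalues together, with no
sign-reversing involution and no geometry. The only facts used about
Macdonald polynomials are their triangularity and the Cauchy identity.
\end{abstract}

\section{Introduction}

Many expressions involving the nabla operator of \cite{BG99,BGHT99} have
expansions governed by a statistic called $\dinv$, the best known being
the shuffle theorem for $\nabla e_n$ \cite{HHLRU05,CM18}. In \cite{CM20},
Carlsson and Mellit found one that describes the entire operator. They
introduced the series
\[
\Omega_{k,n}[X,Y]=\sum_{[\mn,\an,\bn]}
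\frac{t^{|\mn|}q^{\dinv_k(\mn,\an,\bn)}}{(1-q)^n\aut_q(\mn,\an,\bn)}
X_\an Y_\bn,
\]
whose ingredients are recalled in Section \ref{sec:prelim}, and proved
the following.

\begin{thma}[Carlsson--Mellit]
For all $k\geq 1$ and $n\geq 0$,
\[
\nabla^k e_n\left[\frac{XY}{(1-q)(1-t)}\right]=\Omega_{k,n}[X,Y].
\]
\end{thma}

From it they derived the shuffle theorem for $\nabla^ke_n$, and later the
Frobenius character of the positive part of the unramified affine
Springer fiber \cite{CM21}. Affine Springer fibers of rational slope have
since been treated by Boixeda Alvarez, Hameister and Ma \cite{BAHM26},
and related to the elliptic Hall algebra by Kim and Oh \cite{KO26b}. See
also \cite{KO26a}, which starts from the rational compositional shuffle
theorem. We use neither that algebra nor any shuffle theorem.

There are two proofs of Theorem A in \cite{CM20}. One rests on Mellit's
count of parabolic bundles with nilpotent endomorphisms \cite{Mel17}. The
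other, modeled on \cite{HHL05}, is the closest to ours. It shows that
\[
K_n[X,Y]=\Omega_{k,n}[(t-1)X,(q-1)Y]
\]
is triangular in the dominance order, and concludes using the symmetry
between $X$ and $Y$. The substitution in $Y$ is made with a plethystic
identity for LLT polynomials from \cite{CM18}. The substitution in $X$ is
the hard part. It requires a signed sum over quadruples, a sign-reversing
involution on them, and an analysis of the fixed points.

We keep that outline, and replace the hard part by two observations.
First, triangularity in the \emph{lexicographic} order is enough, and
this can be checked one variable $u$ at a time. Second, for a symmetric
function $F$, the coefficients in $F[X+(1-t)u]=\sum_r u^rG_r[X]$ are
characterized by the identity
\[
F[X+u]=\sum_r u^rG_r[tu+X],
\]
which has no signs. In our case such an identity comes from moving the
last letter of the alphabet to the front. If $Y$ has $\ell$ variables,
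the sum visibly stops at $r=\ell$, and its last term is the same series
in degree $n-\ell$, up to a monomial.

Rotation is a familiar device. It appears in \cite[Section 4.1]{HHL08},
and \cite{CM20} uses one to prepare the signed sum for the involution.
What we add is the resulting recursion, Proposition \ref{prop:main}(2),
which makes both the signed sum and the involution unnecessary. We also
carry out the substitution in $Y$ directly, with a product of
$q$-exponentials, so that no result on LLT polynomials is assumed.

\section{Preliminary definitions and notations}
\label{sec:prelim}

We fix $k\geq1$ and abbreviate $\Omega_n=\Omega_{k,n}$, so that
$\Omega_0=K_0=1$. Scalars lie in $\Q(q)((t))$, and $\delta(\cdot)$ is $1$
for a true statement and $0$ for a false one.

\subsection{Macdonald polynomials}

Square brackets denote plethystic substitution. In particular,
$F[-X]=(-1)^n\omega F[X]$ for $F$ of degree $n$. The modified Macdonald
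polynomials and the operator $\nabla$, which acts on the $X$ variables,
are given by
\[
\Ht_\mu[X]=t^{n(\mu)}J_\mu[X/(1-t^{-1});q,t^{-1}],\qquad
\nabla\Ht_\mu=T_\mu\Ht_\mu,\qquad T_\mu=q^{n(\mu')}t^{n(\mu)},
\]
where $n(\mu)=\sum_i(i-1)\mu_i$. Let $\leq$ be the lexicographic order on
partitions of $n$, which refines the dominance order. By
\cite[VI (4.7), (4.13)]{Mac95}, the $\Ht_\mu$ form a basis, and
\begin{gather}
\label{eq:tri}
\Ht_\mu[(t-1)X]\in\operatorname{span}\{m_\lambda:\lambda\leq\mu\},\\
\label{eq:cauchy}
e_n\left[\frac{XY}{(1-q)(1-t)}\right]
=\sum_{\mu\vdash n}\frac{\Ht_\mu[X]\Ht_\mu[Y]}{w_\mu}
\end{gather}
for some nonzero scalars $w_\mu$. We also have the classical formulas
\cite[I (2.3), (4.2$'$)]{Mac95}
\begin{equation}
\label{eq:classical}
e_{\mu'}\in m_\mu+\operatorname{span}\{m_\lambda:\lambda<\mu\},\qquad
e_n[XY]=\sum_{\mu\vdash n}e_{\mu'}[X]m_{\mu'}[Y].
\end{equation}

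\subsection{Combinatorial definitions}

A \emph{column} is an element $v=(m,a,b)$ of
$\Z\times\Z_{\geq1}\times\Z_{\geq1}$, with $m\geq0$ unless stated
otherwise. The index $[\mn,\an,\bn]$ runs over multisets of $n$ columns
$v_i=(m_i,a_i,b_i)$. These are \emph{sorted} by decreasing $m$, then by
increasing $a$, then by increasing $b$. We write $|\mn|=\sum m_i$,
$X_\an=\prod x_{a_i}$ and $Y_\bn=\prod y_{b_i}$. If the distinct columns
have multiplicities $r_1,r_2,\ldots$, then
$\aut_q(\mn,\an,\bn)=\prod_j[r_j]_q!$, or equivalently
\begin{equation}
\label{eq:aut}
(1-q)^n\aut_q(\mn,\an,\bn)=\prod_j(q;q)_{r_j},\qquad
(q;q)_r=(1-q)\cdots(1-q^r).
\end{equation}

We need the standard fact that $\omega$ reverses the treatment of ties;
compare the super alphabets of \cite{HHLRU05,CM21}. For
$\an\in\Z_{\geq1}^n$, let $I(\an)$ be the set of pairs $i<j$ with
$a_i>a_j$, and let $\bar I(\an)$ be the set of those with $a_i\geq a_j$.

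\begin{lem}
\label{lem:omega}
Let $g$ be a scalar function on sets of pairs. If
$F=\sum_\an g(I(\an))X_\an$ is symmetric, then
$\omega F=\sum_\an g(\bar I(\an))X_\an$.
\end{lem}

\begin{proof}
For $D\subset\{1,\ldots,n-1\}$, Gessel's quasi-symmetric function $Q_D$
is the sum of $x_{i_1}\cdots x_{i_n}$ over $i_1\leq\cdots\leq i_n$ with
$i_j<i_{j+1}$ for $j\in D$. These are linearly independent, and
$s_\lambda=\sum_TQ_{\Des(T)}$, summed over standard tableaux of shape
$\lambda$ \cite[Theorem 7.19.7]{Sta99}. Transposing $T$ complements its
descent set, so the linear map $Q_D\mapsto Q_{D^c}$ extends $\omega$.

For $\tau\in S_n$, let $I_\tau$ be the set of pairs $i<j$ such that $j$
precedes $i$ in the word $\tau$. Listing the positions of $\an$ by
increasing value, with ties broken from left to right, gives
$F=\sum_\tau g(I_\tau)Q_{\Des(\tau)}$. Breaking ties from right to left
gives $\sum_\an g(\bar I(\an))X_\an=\sum_\tau g(I_\tau)Q_{\Des(\tau)^c}$.
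\end{proof}

\subsection{The dinv statistic}

For columns $v=(m,a,b)$ and $v'=(m',a',b')$ with any $m,m'\in\Z$, put
\begin{align*}
f(v,v')&=k-1+m'-m+\delta(a>a')+\delta(b>b'),\\
d(v,v')&=\min\bigl(f(v,v'),f(v',v)\bigr).
\end{align*}
Define $\bar f$ and $\bar d$ in the same way, with $\delta(a\geq a')$ in
place of $\delta(a>a')$.

\begin{defn}[\cite{CM20}]
For sorted columns $v_1,\ldots,v_n$, let
\[
\dinv_k(\mn,\an,\bn)=\sum_{i<j}\max\bigl(f(v_i,v_j),0\bigr).
\]
\end{defn}

\begin{lem}
\label{lem:min}
Suppose that $m>m'$, or that $m=m'$ and at least one of $a<a'$, $b<b'$
holds. Then $d(v,v')=f(v,v')$ and $\bar d(v,v')=\bar f(v,v')$.
\end{lem}

\begin{proof}
In each case $f(v,v')\leq k\leq f(v',v)$, and likewise for $\bar f$.
\end{proof}

Since also $d(v,v)=f(v,v)$, we get
$\dinv_k=\sum_{i<j}\max(d(v_i,v_j),0)$. This expression does not depend
on the order of the columns, and is unchanged by exchanging $\an$ and
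$\bn$. Therefore
\begin{equation}
\label{eq:swap}
\Omega_n[X,Y]=\Omega_n[Y,X].
\end{equation}

\section{Main results}

We state the recursion, deduce Theorem A from it, and then prove it.

\subsection{Proof of Theorem A}

\begin{prop}
\label{prop:main}
The series $\Omega_n$ has the following properties.
\begin{enumerate}
\item[(1)] It is a symmetric function in each of $X$ and $Y$, so that
$K_n$ is defined.
\item[(2)] Let $1\leq\ell\leq n$ and $Y=y_1+\cdots+y_\ell$. Then
$K_n[X+u,Y]$ has degree at most $\ell$ in the variable $u$, and the
coefficient of $u^\ell$ is
\[
q^{k\binom{\ell}{2}}t^{k(n-\ell)}\,y_1\cdots y_\ell\,K_{n-\ell}[X,Y].
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem A]
Write $K_n=\sum_{\lambda,\mu}c_{\lambda\mu}m_\lambda[X]m_{\mu'}[Y]$, and
let $\hat\mu$ be $\mu$ without its first part. The partition $\mu'$ has
$\ell=\mu_1$ parts, and subtracting $1$ from each gives the conjugate of
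$\hat\mu$. By part (2), we have $c_{\lambda\mu}=0$ if $\lambda_1>\ell$,
and
\[
c_{\lambda\mu}=q^{k\binom\ell2}t^{k(n-\ell)}c_{\hat\lambda\hat\mu}
=(T_\mu/T_{\hat\mu})^k\,c_{\hat\lambda\hat\mu}
\qquad\text{if }\lambda_1=\ell.
\]
By induction on $n$, it follows that $c_{\lambda\mu}=0$ for $\lambda>\mu$
and $c_{\mu\mu}=T_\mu^k$.

Define an operator by $Be_{\mu'}=\sum_\lambda c_{\lambda\mu}m_\lambda$.
By \eqref{eq:classical}, we have $K_n=Be_n[XY]$, and $B$ is triangular in
the basis $m_\mu$ with diagonal entries $T_\mu^k$. By \eqref{eq:tri}, the
same is true of its matrix $(B_{\lambda\mu})$ in the basis
$\Ht_\mu[(t-1)X]$. Now substitute $(t-1)X$ and $(q-1)Y$ in
\eqref{eq:cauchy}, apply $B$, and undo the substitutions. The result is
\[
\Omega_n[X,Y]=\sum_{\lambda\leq\mu}\frac{B_{\lambda\mu}}{w_\mu}
\Ht_\lambda[X]\Ht_\mu[Y],\qquad B_{\mu\mu}=T_\mu^k.
\]
By \eqref{eq:swap}, the terms with $\lambda<\mu$ vanish. What remains is
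$\nabla^k$ applied to \eqref{eq:cauchy}.
\end{proof}

\subsection{The substitution in $Y$}

Let $P$ be a finite set of real numbers, and say that $s,s'\in P$
\emph{attack} each other if $0<|s-s'|<k$. Consider the $\Q(q)$-algebra
with generators $z_s$ for $s\in P$, and relations
\[
z_{s'}z_s=q^{\delta(s'-s<k)}z_sz_{s'}\qquad(s<s').
\]
It has a basis of monomials $z_A=z_{s_1}\cdots z_{s_r}$, indexed by
multisets $A=\{s_1\leq\cdots\leq s_r\}$. The $q$-exponential
$\varepsilon(x)=\sum_{r\geq0}x^r/(q;q)_r$ satisfies
$\varepsilon(qx)=\varepsilon(x)(1-x)$. For a central variable $y$, put
\[
\sH_P(y)=\prod_{s\in P}\varepsilon(yz_s),\qquad
\sE_P(y)=\sum_A(-y)^{|A|}z_A.
\]
The product is taken in increasing order, and the sum is over subsets
$A\subset P$ with no attacking pair.

The next lemma is a form of the relation between LLT polynomials and
chromatic functions \cite[Proposition 3.5]{CM18}, and its second half is
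the argument of Shareshian and Wachs \cite[Theorem 4.5]{SW16}. See
\cite{NT19,Hwa22} for other noncommutative treatments.

\begin{lem}
\label{lem:HE}
We have $\sH_P(qy)=\sH_P(y)\sE_P(y)$, and the coefficients of $\sH_P(y)$
commute with one another.
\end{lem}

\begin{proof}
We prove the identity by induction, the case of empty $P$ being trivial.
Let $s=\min P$, and split $P'=P\setminus\{s\}$ into the initial segment
$P_1$ attacked by $s$ and the remainder $P_2$. The relations and the
identity for $P_2$ give
\[
z_s\sH_{P'}(qy)=\sH_{P_1}(y)\,z_s\,\sH_{P_2}(qy)
=\sH_{P'}(y)\,z_s\,\sE_{P_2}(y).
\]
With the identity for $P'$, we obtain
\[
\sH_P(qy)=\varepsilon(yz_s)(1-yz_s)\sH_{P'}(qy)
=\sH_P(y)\bigl(\sE_{P'}(y)-yz_s\sE_{P_2}(y)\bigr),
\]
and the last factor is $\sE_P(y)$.

The identity expresses the coefficients of $\sH_P$ recursively as
polynomials in those of $\sE_P$. So it remains to show that
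$\sE_P(-y)\sE_P(-y')=\sum y^{|A|}(y')^{|A'|}z_Az_{A'}$ is symmetric in
$y,y'$. Fix the multiset union of $A$ and $A'$. A repeated element
attacks no other, and contributes a factor $yy'$. Of the remaining
elements, no three attack each other pairwise, so only consecutive ones
can attack. They therefore form disjoint increasing paths, each of which
alternates between $A$ and $A'$ in one of two ways. A path with $2j$
vertices contributes $(q^{j-1}+q^j)(yy')^j$, and one with $2j+1$ vertices
contributes $(qyy')^j(y+y')$. All these factors are symmetric.
\end{proof}

For distinct columns $v=(m,a,b)$ and $v'=(m',a',b')$ with any
$m,m'\in\Z$, let
\[
W(v,v')=\begin{cases}
q^{\max(d(v,v'),0)}&b\neq b',\\
\delta(d(v,v')<0)&b=b',
\end{cases}
\]
and define $\bW$ in the same way from $\bar d$. The weight of a finite
set of columns is
\[
\wt(S)=\prod_{(m,a,b)\in S}t^mx_ay_b\prod_{\{v,v'\}\subset S}\bW(v,v').
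\]

\begin{lem}
\label{lem:sets}
Part (1) of Proposition \ref{prop:main} holds, and
\[
\Omega_n[-X,(q-1)Y]=\sum_{|S|=n}\wt(S).
\]
\end{lem}

\begin{proof}
Each monomial in $t$ and $X$ involves only columns with $m,a\leq N$ for
some $N$, so we may impose such a bound in proving part (1) and
\eqref{eq:unbarred} below. Identify the pairs $(m,a)$ with the distinct
real numbers $s=a/N-m$, and let $P$ be the set of these. For sorted
columns and $i<j$, we have $s_i\leq s_j$ and
$f(v_i,v_j)=k-1-\lfloor s_j-s_i\rfloor+\delta(b_i>b_j)$. Hence
\begin{equation}
\label{eq:split}
\dinv_k(\mn,\an,\bn)=\dinv_k(\mn,\an,1^n)
+\#\{i<j:\ s_i\text{ attacks }s_j,\ b_i>b_j\}.
\end{equation}
Let $\Phi$ be the $\Q(q)$-linear map that sends the basis element
$z_{s_1}\cdots z_{s_n}$ to $t^{|\mn|}q^{\dinv_k(\mn,\an,1^n)}X_\an$, and
is zero in degrees other than $n$. Then
\[
\Omega_n[X,Y]=\Phi\bigl(\sH_P(y_1)\sH_P(y_2)\cdots\bigr).
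\]
Indeed, the terms of the product are indexed by multisets of columns,
their denominators are \eqref{eq:aut}, and sorting the generators
produces one $q$ for each pair counted in \eqref{eq:split}.

By Lemma \ref{lem:HE}, we can write $\sH_P(y)=\exp(\sum_r\eta_ry^r)$ with
commuting $\eta_r$. The product is then $\exp(\sum_r\eta_rp_r[Y])$, which
is symmetric in $Y$. Together with \eqref{eq:swap}, this proves part (1).
The substitution $Y\mapsto(q-1)Y$ multiplies $p_r$ by $q^r-1$, so it
replaces each $\sH_P(y_b)$ by $\sH_P(y_b)^{-1}\sH_P(qy_b)=\sE_P(y_b)$.
Two columns with the same $b$ have $|s-s'|\geq k$ exactly when $d<0$.
Expanding as before, we recover a formula of \cite{CM20}:
\begin{equation}
\label{eq:unbarred}
(-1)^n\Omega_n[X,(q-1)Y]=\sum_{|S|=n}\ \prod_{(m,a,b)\in S}t^mx_ay_b
\prod_{\{v,v'\}\subset S}W(v,v').
\end{equation}

It remains to apply $\omega$ in the $X$ variables. Since $k\geq1$, both
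$W$ and $\bW$ vanish on two columns with the same $(m,b)$. So we may
specify $S$ by $n$ distinct pairs $(m_i,b_i)$, listed by decreasing $m$
and then increasing $b$, together with an arbitrary
$\an\in\Z_{\geq1}^n$. By Lemma \ref{lem:min}, for $i<j$ the factor
$W(v_i,v_j)$ depends on $\an$ only through $\delta(a_i>a_j)$, and
$\bW(v_i,v_j)$ is the same function of $\delta(a_i\geq a_j)$. Now apply
Lemma \ref{lem:omega} to the coefficient of each monomial in $t$ and $Y$
in \eqref{eq:unbarred}.
\end{proof}

\subsection{Rotating the alphabet}

\begin{proof}[Proof of Proposition \ref{prop:main}(2)]
Let $F_n[X]=\Omega_n[-X,(q-1)Y]$, which is the sum in Lemma
\ref{lem:sets} restricted to columns with $b\leq\ell$. Evaluate it at
$(x_1,\ldots,x_N,u)$, so that $a\leq N+1$, and apply to every column the
rotation
\[
\rho(m,a,b)=\begin{cases}
(m,a+1,b)&a\leq N,\\
(m-1,1,b)&a=N+1.
\end{cases}
\]
This preserves $m'-m+\delta(a\geq a')$ for any two columns, and so it
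preserves $\bW$. It is a bijection onto the original set of columns
together with $\ell$ extra ones,
\[
o_c=(-1,1,c),\qquad 1\leq c\leq\ell.
\]
The column sent to $o_c$ has monomial $uy_c$. Every other column has the
same monomial as its image, if the image is evaluated at
$(tu,x_1,\ldots,x_N)$. By Lemma \ref{lem:min}, for $c\neq c'$ and
$m\geq0$,
\begin{equation}
\label{eq:boundary}
\bar d(o_c,o_{c'})=k,\qquad
\bar d\bigl((m,a,b),o_c\bigr)=k-1-m+\delta(b>c).
\end{equation}
Grouping the rotated sets by the extra columns they contain, and letting
$N$ grow, we obtain
\begin{equation}
\label{eq:rotate}
F_n[X+u]=\sum_{r=0}^{\ell}u^r\,G_r(tu,x_1,x_2,\ldots),
\end{equation}
where
\[
G_r(x_1,x_2,\ldots)=q^{k\binom r2}
\sum_{\substack{C\subset\{1,\ldots,\ell\}\\|C|=r}}\ \sum_{|S|=n-r}
\wt(S)\prod_{c\in C}\Bigl(y_c\prod_{v\in S}\bW(v,o_c)\Bigr).
\]
Here $S$ again consists of columns with $m\geq0$ and $b\leq\ell$, and
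$G_r=0$ for $r>\ell$. Since \eqref{eq:boundary} does not involve $a$,
adding $1$ to every $a$ in $S$ changes none of the factors $\bW$. Thus
\begin{equation}
\label{eq:shift}
G_r(0,x_1,x_2,\ldots)=G_r(x_1,x_2,\ldots).
\end{equation}

We claim that $G_r$ is the coefficient of $u^r$ in $F_n[X+(1-t)u]$. Call
that coefficient $G_r'$. It is a symmetric function, so it satisfies
\eqref{eq:shift}. Replacing $X$ by $tu+X$ in its definition, and
comparing with \eqref{eq:rotate}, gives
\[
\sum_{r\geq0}u^r\,(G_r-G'_r)(tu,x_1,x_2,\ldots)=0.
\]
If $r$ were the least index with $G_r\neq G_r'$, then dividing by $u^r$
and setting $u=0$ would contradict \eqref{eq:shift}. This proves the
claim. As $K_n[X,Y]=F_n[(1-t)X]$, we conclude that
\[
K_n[X+u,Y]=\sum_{r=0}^{\ell}u^r\,G_r[(1-t)X].
\]

Finally, take $r=\ell$, so that $C=\{1,\ldots,\ell\}$. By
\eqref{eq:boundary}, a column $v=(m,a,b)$ has $\bW(v,o_b)=0$ if $m<k$,
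and has $\bW(v,o_c)=1$ for all $c$ if $m\geq k$. Subtracting $k$ from
every $m$ in $S$ therefore gives
\[
G_\ell=q^{k\binom\ell2}t^{k(n-\ell)}\,y_1\cdots y_\ell\,F_{n-\ell},
\]
and substituting $(1-t)X$ for $X$ completes the proof.
\end{proof}

\begin{example}
Let $k=1$ and $n=\ell=2$. Lemma \ref{lem:sets} gives
\[
F_2=(y_1^2+y_2^2)\,t\,e_2\left[\frac{X}{1-t}\right]
+y_1y_2\left(\frac{h_1^2}{(1-t)^2}+\frac{(q-1)h_2}{1-t}\right),
\]
so that
\[
K_2=t\,m_{11}[X]m_2[Y]
+\bigl(q\,m_2[X]+(1+q+t-qt)\,m_{11}[X]\bigr)m_{11}[Y].
\]
The term $m_2[X]m_2[Y]$ is absent, and the diagonal coefficients are
$T_{(1,1)}=t$ and $T_{(2)}=q$. The latter is the factor $\bW(o_1,o_2)$.
\end{example}

\end{document}
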